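\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\check{\mathcal{D}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\it Proof:\ \ }}
\newcommand{\qed}{\hfill$\square$\medskip}

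\title{On K\"ahler quotients of c-map spaces\\ with quantised fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the K\"ahler quotients which describe spontaneous $\cN=2$ to $\cN=1$
supersymmetry breaking, for the exact special geometry of an arbitrary
Calabi--Yau threefold. We prove that, unless the moduli space is locally
symmetric, all its moduli are fixed in every vacuum outside a proper algebraic
subvariety. For integral fluxes we obtain a dichotomy. If the variation of Hodge
structure of one multiplet sector embeds into that of the other, as it does in
the Greene--Plesser construction, then the vacua are dense in the first sector
and their number grows at least like a power of the flux. Otherwise their number
outside the subvariety grows more slowly than every power. In particular, the
quintic has infinitely many vacua with integral fluxes in which the K\"ahler
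modulus and all $101$ complex structure moduli are fixed.
\end{abstract}

\section*{Introduction}

The example of Ferrara, Girardello and Porrati \cite{FGP} shows that $\cN=2$
supergravity can have Minkowski vacua which keep exactly one supersymmetry. At
string tree level, the hypermultiplets of a type II compactification span a
quaternionic K\"ahler manifold $M$ in the image of the c-map. For such manifolds
Louis, Smyth and Triendl solved the vacuum conditions \cite{LST1,LST2}. Together
with Cort\'es they showed \cite{CLST} that the surviving hypermultiplet scalars
form a K\"ahler quotient $M'=N/A$ of a complex submanifold $N\subset M$ by two
commuting isometries. If $\dim M=4n$, then $M'$ fibers over a submanifold
$M^\wedge_{\rm sk}$ of the special K\"ahler base $M_{\rm sk}$, with fiber
$\bC H^{n-1}$.

The relevance of this mechanism to string theory depends on two questions.
The first is whether it stabilises the moduli, that is, whether
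$M^\wedge_{\rm sk}$ is a point. In \cite{CLST} this is expected for generic data,
while many quadratic and cubic prepotentials are shown to give large spaces
$M^\wedge_{\rm sk}$; see also \cite{HL}. However, there are only countably many
Calabi--Yau moduli spaces, and a statement about generic prepotentials says
nothing about any of them. The second question is whether the vacua survive flux
quantisation. The charges found in \cite{LST1} are real numbers computed from the
prepotentials, whereas string theory requires integers.

In this paper we treat both questions for the exact prepotential. We work with a
\emph{Calabi--Yau variation}, that is, a variation of Hodge structure $H$ of rank
$2n$ over a quasi-projective variety $S$ of dimension $n-1$, with the properties
of the third cohomology over a moduli space of Calabi--Yau threefolds. Either its
monodromy is Zariski dense in the symplectic group, or $S$ is locally a Hermitian
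symmetric space. In the second case we call $H$ \emph{symmetric}. Our answer to
the first question is the following, see Theorem \ref{stabThm}.

\begin{Th}
Let $H$ be a Calabi--Yau variation which is not symmetric. There is a closed
algebraic subset $E\subsetneq S$, empty if $\dim S=1$, with the following
property. For every choice of the two isometries, each point of
$M^\wedge_{\rm sk}$ outside $E$ is isolated, and the K\"ahler quotient at such a
point is $\bC H^{n-1}$.
\end{Th}

The second question involves two Calabi--Yau variations, $H_v$ over $S_v$ for the
vector multiplets and $H_h$ over $S_h$ for the hypermultiplets. A flux is a tensor
$q\in H_v\otimes H_h$. In a vacuum, the pairing of $q$ with the product of the two
holomorphic three-forms vanishes together with its differential. This is one
equation more than there are moduli. We determine when the extra equation
nevertheless has many integral solutions. Let us call $H_v$ \emph{subordinate} to
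$H_h$ if it embeds into $H_h$, as a rational variation of Hodge structure, over
some variety which maps to $S_h$ and dominates $S_v$. This is the situation when
a threefold has a mirror which is a quotient of it \cite{GP}. Our main result is
the following, see Theorem \ref{mainThm}.

\begin{Th}
Suppose that $H_v$ is not symmetric and has rank $2n$, and let $H_h$ be arbitrary.
Let $\nu(T)$ be the number of points of $S_v\setminus E$ which occur in a vacuum
with integral flux of size at most $T$, in a fixed duality frame.
\begin{enumerate}
\item[(i)] If $H_v$ is subordinate to $H_h$, then the vacua with integral flux
project onto a dense subset of $S_v$, and $\nu(T)\ge c\,T^{2(n-1)/3}$ for large
$T$ in a suitable frame.
\item[(ii)] Otherwise $\nu(T)=O(T^\epsilon)$ for every $\epsilon>0$.
\end{enumerate}
The same holds with the two sectors exchanged.
\end{Th}

Both alternatives occur for the quintic, one in each sector, see Theorem
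\ref{quinticThm}.

\begin{Th}
Let $H_h$ be the third cohomology of the quintic threefolds and $H_v$ that of
their mirrors. A dense set of members of the Dwork pencil carries vacua with
integral flux which are isolated in $S_v\times S_h$. Their K\"ahler quotient is
$\bC H^{101}$. Outside a proper algebraic subset of $S_h$, only $O(T^\epsilon)$
quintics carry a vacuum with integral flux of size at most $T$.
\end{Th}

As far as we know, these are the first solutions of the equations of \cite{LST1}
with integral fluxes and the exact prepotentials of a non-symmetric mirror pair.

The closest earlier results concern type IIB orientifolds and F-theory. There the
scarcity of vacua with vanishing superpotential was discussed in \cite{DGKT} and
related to the theory of Hodge loci in \cite{GM,GH}, and the vacua with bounded
tadpole are finite in number \cite{BGST}. In that setting the flux of such a
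vacuum is a Hodge class of weight four. Our fluxes have weight six, are isotropic,
and need not be Hodge classes; those of \cite{LST1} never are. We combine point
counting with functional transcendence, a strategy due to Pila and Zannier
\cite{PZ}. The inputs are the theorems of Bakker and Tsimerman, of Baldi, Klingler
and Ullmo, and of Habegger and Pila recalled in Section \ref{basicSec}. The main
new step is Proposition \ref{keyProp}. It shows that an algebraic curve of fluxes
can move the vacuum only if one sector is subordinate to the other, and its proof
rests on a dimension estimate from contact geometry.

We do not prove that the number of vacua in case (ii) is finite, and we do not
classify the vacua over $E$. The physical assumptions behind the vacuum equations
are stated in Section \ref{physSec}.

\section{Basic results about Calabi--Yau variations}\label{basicSec}

Dimensions are complex unless stated otherwise. On a simply connected open set we
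identify all fibers of a local system with one vector space.

\begin{Def}
A \emph{Calabi--Yau variation} of rank $2n\ge4$ is a polarised integral variation
of Hodge structure $(H,Q,F^\bullet)$ of weight three and rank $2n$ on a smooth
connected quasi-projective variety $S$, such that $h^{3,0}=1$,
$h^{2,1}=n-1$ and the Kodaira--Spencer map $TS\to\Hom(F^3,F^2/F^3)$ is an
isomorphism.
\end{Def}

The third cohomology of non-rigid Calabi--Yau threefolds with
$h^{1,0}=h^{2,0}=0$ defines such a variation over a finite cover of their moduli
space, which is quasi-projective by \cite{V}.

Let $\Omega$ be a local holomorphic generator of $F^3$. The space $F^2$ is
Lagrangian and is spanned by $\Omega$ and its first derivatives, and
$F^1=(F^3)^\perp$. The Hermitian form $iQ(a,\bar b)$ is definite on $H^{3,0}$ and
on $H^{2,1}$, with opposite signs. A \emph{null vector} at $p$ is a nonzero
$D\in F^2_p$ with $Q(D,\bar D)=0$. Both Hodge components of a null vector are
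nonzero, so that
\begin{equation}\label{nullEq}
D\notin F^3,\qquad Q(\bar D,\Omega)\neq0 .
\end{equation}
Every nonzero element of $F^2/F^3$ is represented by a null vector. For
$D\in F^2_p$ we put
\[
\theta_D:T_pS\to F^1/F^2,\qquad \theta_D(v)=\nabla_vD \bmod F^2,
\]
where $D$ is extended to a local section of $F^2$. This map depends only on
$D$ modulo $F^3$.

The period map is an immersion of the universal cover $\tilde S$ into the manifold
$\cD$ of flags $F^3\subset F^2$ consisting of a line and a Lagrangian subspace of
$H_\bC$. The Lagrangian subspaces of $\bC^{2m}$ which contain a given nonzero
vector have codimension $m$ among all Lagrangian subspaces. This gives two facts.
\begin{itemize}
\item[(D1)] For $D\neq0$, the flags with $D\in F^2$ have codimension $n$ in $\cD$.
\item[(D2)] Consider the fiber of $\cD\to\bP(H_\bC)$ over a line $F^3$, and let
$D\notin F^3$. The flags in this fiber with $D\in F^2$ form a set which is empty or
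of codimension $n-1$.
\end{itemize}

The universal cover $M_{\rm sk}=\tilde S$ is a projective special K\"ahler manifold.
In special coordinates $\Omega=(Z^A,F_A)$, and $F^2$ consists of the vectors
$D=(D^A,F_{AB}D^B)$. Such a vector is null if $\Im F_{AB}\,D^A\bar D^B=0$, and
$\theta_D$ has the same rank as the matrix $D^CF_{ABC}$. The construction of
\cite[Section 3.2]{CLST} starts from a null vector $D$ at some point. Its real and
imaginary parts give the two isometries, and the base of the quotient is
\[
M^\wedge_{\rm sk}(D)=\{p\in\tilde S\mid D\in F^2_p\}.
\]
An isolated point of this set gives the quotient $\bC H^{n-1}$, by
\cite[Section 3.2]{CLST}.

Next consider any polarised integral variation of Hodge structure on a smooth
connected quasi-projective variety $X$. Its \emph{monodromy group} $G_X$ is the
identity component of the Zariski closure of the image of $\pi_1(X)$. For a
singular irreducible variety we use the smooth locus. By \cite{De,An}, the group
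$G_X$ is semisimple and is normal in the derived group of the generic
Mumford--Tate group. Its Lie algebra is stable under the Hodge grading at every
point, and the period map takes values in a single orbit of $G_X(\bR)$. Let
$\cD_X$ be the corresponding orbit of $G_X(\bC)$. The monodromy group does not
change under pull-back by a dominant morphism, because the image of the
fundamental group has finite index.

We use three theorems from the literature. The first is the Ax--Schanuel theorem
\cite[Theorem 1.1]{BT}, combined with the fact that a proper weakly special
subvariety has a smaller monodromy group \cite{KO}.

\begin{Th}[Bakker--Tsimerman]\label{ASThm}
Let $\cA$ be an irreducible analytic subset of a simply connected open subset of
$X$. Suppose that the period map sends $\cA$ into an algebraic subvariety
$Y\subset\cD_X$, and that
\[
\dim\cA>\dim X-\codim Y .
\]
Then the monodromy group of the Zariski closure of $\cA$ is strictly smaller than
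$G_X$.
\end{Th}

Let $E\subset X$ be the Hodge locus of positive period dimension. It is the union
of the irreducible subvarieties on which the period map is not constant and the
generic Mumford--Tate group is smaller than that of $X$. The next statement is
contained in \cite[Theorem 1.5]{BKU}.

\begin{Th}[Baldi--Klingler--Ullmo]\label{BKUThm}
Suppose that the adjoint group of the generic Mumford--Tate group is simple, and
that the Lie algebra of $G_X$ has a nonzero Hodge component of type $(k,-k)$ with
$k\ge3$. Then $E$ is a proper closed algebraic subset of $X$.
\end{Th}

Below, definable means definable in the o-minimal structure $\bR_{\rm an,exp}$.
This structure has definable choice, and its definable functions of one variable
are piecewise real analytic \cite{DM}. The following refinement of the
Pila--Wilkie theorem \cite{PW} is contained in \cite[Corollary 7.2]{HP}.

\begin{Th}[Habegger--Pila]\label{HPThm}
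Let $\Sigma\subset\bR^a\times\bR^b$ be definable and $\epsilon>0$. There is a
constant $c$ with the following property. Suppose that for some $T\ge1$ the points
$(x,y)\in\Sigma$ with $x\in\bZ^a$ and $|x|\le T$ give more than $cT^\epsilon$ values
of $y$. Then $\Sigma$ contains a continuous definable path $(x(s),y(s))$ such that
$x$ is semialgebraic and $y$ is not constant.
\end{Th}

A \emph{chart} of $S$ is a simply connected semialgebraic open subset, together with
a flat basis of $H_\bZ$ over it. Finitely many charts cover $S$. By the nilpotent
orbit theorem, the period map of a chart is definable \cite{BKT}.

The next alternative is known, cf.\ \cite{FL,Ce}. We include its short proof.

\begin{Prop}\label{dichProp}
For a Calabi--Yau variation, either $G_S=\Sp(H)$, or the period map is a local
isomorphism onto an open subset of a Hermitian symmetric domain of $G_S(\bR)$.
\end{Prop}

\pf Let $\fg=\bigoplus\fg^j$ be the complex Lie algebra of $G_S$, where $\fg^j$ maps
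$H^{p,q}$ to $H^{p+j,q-j}$. The derivative of the period map takes values in
$\fg^{-1}$, so $\fg^{-1}\Omega=H^{2,1}$. We identify $\fsp(H_\bC)$ with $S^2H_\bC$,
where $ab$ acts by $x\mapsto Q(a,x)b+Q(b,x)a$.

Suppose that $\fg^{-3}\ne0$. Then $\bar\Omega^2$ and its conjugate $\Omega^2$ lie in
$\fg$, and so does their bracket, a nonzero multiple of $\Omega\bar\Omega$. We have
$[\fg^{-1},\Omega^2]=\Omega\cdot H^{2,1}$, and the bracket of this space with
$\bar\Omega^2$ is $\bar\Omega\cdot H^{2,1}$. After conjugation we see that $\fg$
contains $\Omega a$ and $\bar\Omega b$ for all $a,b\in H^{2,1}\oplus H^{1,2}$. Since
\[
[\Omega a,\bar\Omega b]=Q(\Omega,\bar\Omega)\,ab+Q(a,b)\,\Omega\bar\Omega ,
\]
it follows that $\fg=\fsp(H_\bC)$.

Now suppose that $\fg^{-3}=0$. For $x\in\fg^{-1}$ and $y\in\fg^{-2}$ we get
$0=Q(\Omega,[x,y]\Omega)=-2Q(x\Omega,y\Omega)$. Hence $y\Omega=0$. This forces $y=0$,
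because $y\in H^{1,2}\cdot\bar\Omega$. Thus $\fg=\fg^{-1}\oplus\fg^0\oplus\fg^1$, and
the orbit of $G_S(\bR)$ is Hermitian symmetric with tangent space $\fg^{-1}$. If
$x\in\fg^{-1}$ kills $\Omega$, then it kills $H^{2,1}=\fg^{-1}\Omega$ since $\fg^{-1}$
is Abelian, and it kills $H^{1,2}$ by duality. So $\dim\fg^{-1}=\dim S$. \qed

In the second case the special K\"ahler metric is locally symmetric, and we call $H$
\emph{symmetric}. In the first case $\cD_S=\cD$.

\begin{Lem}\label{ELem}
If $H$ is not symmetric, then $E$ is a proper closed algebraic subset of $S$, and it
is empty if $\dim S=1$. Every irreducible subvariety $Z\not\subset E$ of positive
dimension has monodromy group $\Sp(H)$.
\end{Lem}

\pf The generic Mumford--Tate group is the group of symplectic similitudes, and
$\Omega^2$ has type $(3,-3)$. So Theorem \ref{BKUThm} applies. If $\dim S=1$, then $E$
is empty by its definition. The period map is not constant on $Z$, hence $Z$ has the
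same generic Mumford--Tate group as $S$. Therefore $G_Z$ is normal in $\Sp(H)$. It is
not trivial, since otherwise the period map would be constant on $Z$. \qed

\section{The vacuum equations and their integral solutions}

\subsection{Vacua}

Let $H_v$ and $H_h$ be Calabi--Yau variations over $S_v$ and $S_h$. A \emph{flux} is an
element $q$ of $H_{v,\bR}\otimes H_{h,\bR}$. It is \emph{integral} if it lies in
$H_{v,\bZ}\otimes H_{h,\bZ}$. For $q=\sum a_i\otimes b_i$, real or complex, we write
\[
q(w)=\sum Q_h(b_i,w)\,a_i,\qquad q^t(\omega)=\sum Q_v(a_i,\omega)\,b_i .
\]
Then $Q_v(q(w),\omega)=Q_h(q^t(\omega),w)$.

\begin{Def}\label{vacDef}
A point $(p_v,p_h)$ is a \emph{vacuum} for the flux $q$ if the images of $q$ and $q^t$
are isotropic, $q(\Omega_h)\neq0$, and
\begin{equation}\label{vacEq}
q(\Omega_h)\in F^2_v,\qquad q^t(\Omega_v)\in F^2_h .
\end{equation}
\end{Def}

The equations \eqref{vacEq} say that $W=Q_v(q(\Omega_h),\Omega_v)$ and $dW$ vanish. They
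are holomorphic in $(p_v,p_h,q)$, and we shall also consider them for complex $q$. In a
vacuum, $q(\Omega_h)$ and its conjugate lie in an isotropic subspace. So $q(\Omega_h)$ is
a null vector, and \eqref{nullEq} gives
\begin{equation}\label{ndEq}
q(\Omega_h)\notin F^3_v .
\end{equation}
It also gives $Q_h(q^t(\Omega_v),\bar\Omega_h)=Q_v(q(\bar\Omega_h),\Omega_v)\neq0$. Hence
$q^t(\Omega_v)\ne0$, and the definition is symmetric in the two sectors.

The fluxes of rank two are those of \cite{LST1}:

\begin{Lem}\label{rankLem}
A point is a vacuum for a flux $q$ of rank two if and only if $q=\Re(\bar C\otimes D)$
for null vectors $C\in F^2_v$ and $D\in F^2_h$ at that point.
\end{Lem}

\pf Let $q=\Re(\bar C\otimes D)$. The images of $q$ and $q^t$ are the planes spanned by
the real and imaginary parts of $C$ and of $D$. They are isotropic because $C$ and $D$
are null. Moreover,
\[
2q(\Omega_h)=Q_h(\bar D,\Omega_h)\,C,\qquad 2q^t(\Omega_v)=Q_v(\bar C,\Omega_v)\,D,
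\]
and both coefficients are nonzero by \eqref{nullEq}.

Conversely, in a vacuum $C=q(\Omega_h)$ and $D=q^t(\Omega_v)$ are null vectors. If $q$ has
rank two, then $q=\Re(\alpha\,\bar C\otimes D+\beta\,C\otimes D)$ with $\alpha,\beta\in\bC$.
Since $\bar C\notin F^2_v$, the first equation in \eqref{vacEq} gives $\beta=0$. The factor
$\alpha$ can be absorbed in $D$. \qed

\noindent{\bf Remark:} If $q$ is integral of rank two, the two planes are rational. They
define elliptic curves in the Griffiths intermediate Jacobians of the two sectors, on
which the polarisations vanish. The flux makes these curves isogenous. We shall see that
each sector has such curves at a dense set of points, so the difficulty lies in matching
them.

\begin{Def}
The variation $H_v$ is \emph{subordinate} to $H_h$ if there are a smooth connected variety
$Z$, a dominant morphism $a:Z\to S_v$, a morphism $b:Z\to S_h$, and an injective morphism
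$\iota:a^*H_{v,\bQ}\to b^*H_{h,\bQ}$ of variations of Hodge structure.
\end{Def}

\subsection{Algebraic curves of fluxes}

From now on $H_v$ has rank $2n$ and is not symmetric, and $E\subset S_v$ is the set of
Lemma \ref{ELem}. No assumption is made on the Calabi--Yau variation $H_h$.

\begin{Prop}\label{keyProp}
Let $s\mapsto(p_v(s),p_h(s),q(s))$ be a holomorphic family of solutions of \eqref{vacEq}
and \eqref{ndEq} over a disc $\Delta$, with complex $q(s)$. Suppose that $p_v$ is not
constant, that $p_v(\Delta)\not\subset E$, and that the Zariski closure $\Gamma$ of
$q(\Delta)$ has dimension at most one. Then $\dim\Gamma=1$, and $H_v$ is subordinate
to $H_h$.
\end{Prop}

\pf Let $Z_v$ be the Zariski closure of $p_v(\Delta)$. Its monodromy group is $\Sp(H_v)$,
by Lemma \ref{ELem}. Let $X$ be the smooth locus of the Zariski closure of $p_h(\Delta)$,
and let $k=\dim X\ge0$. Passing to a smaller disc does not change these closures. So we
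may assume that $p_v$ is an embedding, and that $p_h(\Delta)$ lies in a ball
$X^\circ\subset X$ which the period map embeds into $\cD_X$.

\medskip\noindent{\it Step 1: the flat directions.} Consider the analytic set
\[
\cS=\{(s,p)\in\Delta\times X^\circ\mid (p_v(s),p,q(s))\text{ solves }\eqref{vacEq}\}.
\]
It contains the graph of $p_h$. An irreducible component of $\cS$ which does not contain
this graph meets it in a discrete set. We choose $s_0$ so that every component through
$(s_0,p_h(s_0))$ contains the graph. Let $f$ be the dimension at $p_h(s_0)$ of the fiber
$\cS_{s_0}$. The function $s$ is not constant on any of these components, so one of them
has dimension $f+1$. Let $\cA\subset S_v\times X$ be its image under
$(s,p)\mapsto(p_v(s),p)$. Then $\cA$ is irreducible, has dimension $f+1$, and contains the
curve $(p_v,p_h)(\Delta)$.

\medskip\noindent{\it Step 2: a dimension estimate.} In this step $q=q(s_0)$ is fixed, and
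all dimensions are taken at the points determined by $s_0$. Put $C(p)=q(\Omega_h(p))$. By
\eqref{ndEq} this vector is nonzero near $p_h(s_0)$. Let
\[
\cB=\{([\omega],p)\in\bP(H_{v,\bC})\times X^\circ\mid q^t(\omega)\in F^2_{h,p}\}.
\]
On $\cB$ we have $Q_v(C,\omega)=Q_h(q^t(\omega),\Omega_h)=0$. Differentiating along the
smooth part of $\cB$ gives
\[
0=Q_v(C,d\omega)+Q_h(q^t(\omega),d\Omega_h)=Q_v(C,d\omega),
\]
because $q^t(\omega)$ and $d\Omega_h$ lie in the Lagrangian subspace $F^2_h$. The pairs
$([\omega],[C])$ with $Q_v(C,\omega)=0$ form the projectivised cotangent bundle of
$\bP(H_{v,\bC})$. This is a contact manifold of dimension $4n-3$, with contact form
$Q_v(C,d\omega)$. Hence the map
\[
([\omega],p)\longmapsto([\omega],[C(p)])
\]
has rank at most $2n-2$ on $\cB$. Its fiber through the base point is contained in
$\cS_{s_0}$: on that fiber $\omega$ spans $F^3_v$, and $C(p)$ is a multiple of
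$C(p_h(s_0))\in F^2_v$. By semicontinuity of the fiber dimension,
\begin{equation}\label{BEq}
\dim\cB\le 2n-2+f .
\end{equation}

Let $\cY_q\subset\cD_v\times\cD_X$ be the algebraic set of pairs of Hodge filtrations which
satisfy \eqref{vacEq}. The intersection $\cY_q\cap(\cD_v\times X^\circ)$ maps to $\cB$ by
forgetting $F^2_v$. By \eqref{ndEq} and (D2), the fibers of this map near the base point
have dimension at most $\dim\cD_v-(2n-1)-(n-1)$. Together with \eqref{BEq} this gives
\[
\dim\big(\cY_q\cap(\cD_v\times X^\circ)\big)\le\dim\cD_v-n+f .
\]
The submanifold $X^\circ\subset\cD_X$ is locally defined by $\dim\cD_X-k$ equations.
Therefore
\begin{equation}\label{YEq}
\dim\cY_q\le\dim\cD_v+\dim\cD_X-(n+k-f).
\end{equation}

\medskip\noindent{\it Step 3: the monodromy drops.} The sets $\cY_q$ with $q\in\Gamma$ form
an algebraic subset of $\Gamma\times\cD_v\times\cD_X$. The flux and the periods map $\cA$
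into one irreducible component of it, and this component passes through the base point.
Let $Y$ be the closure of its projection to $\cD_v\times\cD_X$. By \eqref{YEq} and
$\dim\Gamma\le1$,
\[
\codim Y\ge n+k-f-1=\dim(S_v\times X)-f .
\]
Since $\dim\cA=f+1$, Theorem \ref{ASThm} applies to the variation $H_v\oplus H_h$ on
$S_v\times X$. Let $Z$ be the smooth locus of the Zariski closure of $\cA$, and let $\fg$ be
the rational Lie algebra of $G_Z$. We conclude that $\fg$ is a proper subalgebra of
$\fsp(H_v)\oplus\fg_X$.

The variety $Z$ dominates both $Z_v$ and $X$. So $\fg$ surjects onto both summands. The
kernel of $\fg\to\fg_X$ is then an ideal of the simple algebra $\fsp(H_v)$. It is zero,
because $\fg$ is proper. Since $\fg$ is semisimple, we can write $\fg=\fs\oplus\fg'$ with
rational ideals, where $\fg'$ acts trivially on $H_v$ and $\fs$ maps isomorphically onto
$\fsp(H_v)$. The ideal $\fs$ acts nontrivially on $H_h$.

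\medskip\noindent{\it Step 4: the embedding.} Fix a point of $Z$. Let $L$ be the operator on
$H_v\oplus H_h$ which is multiplication by $(p-q)/2$ on the Hodge component of type $(p,q)$.
It normalises $\fg_\bC$, and so it acts on $\fs_\bC$ as the bracket with some
$L_0\in\fs_\bC$. On $H_v$ the operator $L-L_0$ is scalar and trace-free, so it vanishes.
Thus $L_0=(\frac32,\frac12,\dots,\frac12)$ in the standard coordinates of a Cartan
subalgebra of $\fsp(2n,\bC)$.

On $H_{h,\bC}$ the operator $L-L_0$ is semisimple and commutes with $\fs$. We decompose
$H_{h,\bC}$ into irreducible $\fs$-modules on each of which it is scalar. On a module with
highest weight $\lambda_1\ge\dots\ge\lambda_n\ge0$, the largest and the smallest eigenvalue
of $L_0$ differ by
\[
3\lambda_1+\lambda_2+\dots+\lambda_n .
\]
The eigenvalues of $L$ lie in $[-\frac32,\frac32]$, so this number is at most $3$. Hence every
nontrivial summand is the standard module, satisfies $L=L_0$, and contains the line
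$H_h^{3,0}$. It follows that there is exactly one nontrivial summand.

Therefore $\Hom_\fs(H_v,H_h)$ is a line. It is spanned by a rational map $\iota$, which is
injective and commutes with $L$. The semisimple algebra $\fg'$ acts trivially on this line.
So $\iota$ is invariant under $G_Z$, and it extends to a flat section over a finite \'etale
cover of $Z$. As the point of $Z$ was arbitrary, this section is a morphism of variations of
Hodge structure. In particular $\iota(F^3_v)=F^3_h$.

\medskip\noindent{\it Step 5: dominance.} Choose a small open subset of $\cA\cap Z$ on which
\eqref{ndEq} holds. There $\iota$ is a constant linear map. For $s$ in some smaller disc we
obtain
\[
q(s)(\iota F^3_v)\subset F^2_v,\qquad q(s)(\iota F^3_v)\not\subset F^3_v
\qquad\text{at }p_v(s).
\]
By (D2), the pairs in $\Gamma\times\cD_v$ with these two properties form a locally closed set
of dimension at most $\dim\Gamma+\dim\cD_v-(n-1)$. So the period map sends a piece of
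$p_v(\Delta)$ into an algebraic subvariety of $\cD_v$ of codimension at least
$n-1-\dim\Gamma$. This piece is Zariski dense in $Z_v$, and $\cD_{Z_v}=\cD_v$. The inequality
of Theorem \ref{ASThm} must therefore fail on the smooth locus of $Z_v$, that is,
\[
1\le\dim Z_v-(n-1)+\dim\Gamma .
\]
Since $\dim Z_v\le n-1$ and $\dim\Gamma\le1$, both are equalities. Thus $Z$ dominates $S_v$,
and $H_v$ is subordinate to $H_h$. \qed

\subsection{Stabilisation}

\begin{Th}\label{stabThm}
Let $H_v$ be a Calabi--Yau variation which is not symmetric.
\begin{enumerate}
\item[(i)] For every nonzero $D\in H_{v,\bC}$, each point of $M^\wedge_{\rm sk}(D)$ which does
not lie over $E$ is isolated. If $D$ is null, the K\"ahler quotient at such a point is
$\bC H^{n-1}$.
\item[(ii)] For every Calabi--Yau variation $H_h$ and every flux $q$, the coordinate $p_v$ is
locally constant on the set of vacua with $p_v\notin E$.
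\item[(iii)] At every point of a dense open subset of $S_v$ there is a null vector $D$ for which
$\theta_D$ is bijective.
\end{enumerate}
\end{Th}

\pf (i) Let $\cA$ be an irreducible germ of a curve in $M^\wedge_{\rm sk}(D)$. By (D1), its
periods lie in an algebraic subvariety of codimension $n>\dim S_v$. By Theorem \ref{ASThm}, its
Zariski closure has monodromy group smaller than $\Sp(H_v)$. By Lemma \ref{ELem}, this closure
is contained in $E$.

(ii) Otherwise there is a holomorphic arc of solutions of \eqref{vacEq} through such a vacuum,
along which $p_v$ is not constant. The open condition \eqref{ndEq} holds near the vacuum. This
contradicts Proposition \ref{keyProp} with $\Gamma=\{q\}$.

(iii) The total space of the bundle $F^2$ over $\tilde S_v$ has dimension $2n-1$. The map
$(p,D)\mapsto D$ from it to $H_{v,\bC}$ has rank $n+\operatorname{rk}\theta_D$. Suppose that
$\theta_D$ is never bijective. Then, by the constant rank theorem, the fiber through a general
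point has positive dimension. This contradicts (i). So the holomorphic section $\det\theta_D$
does not vanish identically. Finally, $\theta_D$ depends only on $D$ modulo $F^3$, and so $D$
can be chosen to be null. \qed

Part (iii) says that the Yukawa cubic has nonvanishing Hessian. Equivalently, the matrix
$D^CF_{ABC}$ does attain the maximal rank $n-1$ allowed in \cite{CLST}.

\subsection{Integral fluxes}

We first construct rational null planes in a single sector. Distances are measured in local
coordinates.

\begin{Prop}\label{denseProp}
Every nonempty open subset of $S_v$ contains a ball $B$ for which there is a constant $c$ with
the following property. For each $p\in B$ and each integer $m\ge c$ there are a point $p'$ at
distance at most $c/m$ from $p$, and vectors $u_1,u_2\in H_{v,\bZ}$ with
\[
|u_1|\le cm,\qquad |u_2|\le cm^2,
\]
such that $u_1+\tau u_2$ is a null vector at $p'$ for some $\tau\in\bC\setminus\bR$.
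\end{Prop}

\pf By Theorem \ref{stabThm}(iii), the open set contains a point $p_0$ with a null vector $D_0$
for which $\theta_{D_0}$ is bijective. Consider the equation
\begin{equation}\label{planeEq}
e_1+\tau e_2\equiv0\pmod{F^2_p}
\end{equation}
for $(p,\tau)$, with parameters $e_1,e_2\in H_{v,\bR}$. It is solved by $(p_0,i)$ for
$(e_1,e_2)=(\Re D_0,\Im D_0)$. The derivative at this solution is
\[
(v,\delta\tau)\longmapsto-\theta_{D_0}(v)+\delta\tau\,\Im D_0\ \in H_{v,\bC}/F^2 .
\]
The first term ranges over $F^1/F^2$, and $\Im D_0\notin F^1$ by \eqref{nullEq}. So the
derivative is bijective. By the implicit function theorem, \eqref{planeEq} has a locally unique
solution $(p,\tau)$ which depends smoothly on $(e_1,e_2)$. If $Q(e_1,e_2)=0$, then
$e_1+\tau e_2$ is null.

Extend $D_0$ to a smooth field of null vectors $D(p)$ on a small ball $B$ around $p_0$. For
$(e_1,e_2)=(\Re D(p),\Im D(p))$ the solution is $(p,i)$. Choose $w\in H_{v,\bZ}$ with
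$Q(\Re D_0,w)\ne0$, and shrink $B$ so that $Q(e_1,w)$ is bounded away from zero. Choose
$u_1,u\in H_{v,\bZ}$ within a bounded distance of $me_1$ and $me_2$, and put
\[
u_2=Q(u_1,w)\,u-Q(u_1,u)\,w .
\]
Then $Q(u_1,u_2)=0$. As $Q(e_1,e_2)=0$, we have $Q(u_1,u)=O(m)$, while $|Q(u_1,w)|$ is comparable
to $m$. Hence $|u_2|=O(m^2)$, and the isotropic pair
\[
\Big(\frac{u_1}{m},\ \frac{u_2}{m\,Q(u_1,w)}\Big)
\]
is within $O(1/m)$ of $(e_1,e_2)$. The solution of \eqref{planeEq} for this pair gives $p'$ and,
after a real rescaling, $\tau$. \qed

Let $U_v\subset S_v$ and $U_h\subset S_h$ be charts. Their flat bases identify integral fluxes
with integer matrices, and we write $|q|$ for the Euclidean norm. We define $\nu(T)$ to be the
number of points $p_v\in U_v\setminus E$ such that $(p_v,p_h)$ is a vacuum for some $p_h\in U_h$
and some integral flux with $|q|\le T$.

\begin{Th}\label{mainThm}
Let $H_v$ and $H_h$ be Calabi--Yau variations, where $H_v$ has rank $2n$ and is not symmetric.
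\begin{enumerate}
\item[(i)] Suppose that $H_v$ is subordinate to $H_h$. Then the vacua with integral flux of rank
two project onto a dense subset of $S_v$. For every chart $U_v$ there are a chart $U_h$ and a
constant $c>0$ such that $\nu(T)\ge c\,T^{2(n-1)/3}$ for all large $T$.
\item[(ii)] Suppose that $H_v$ is not subordinate to $H_h$. Then, for all charts $U_v$, $U_h$ and
every $\epsilon>0$, there is a constant $c$ such that $\nu(T)\le c\,T^\epsilon$ for all $T\ge1$.
\end{enumerate}
\end{Th}

\pf (i) Let $Z,a,b,\iota$ be as in the definition. Every nonempty open subset of $U_v$ contains a
ball, disjoint from $E$, over which $a$ has a holomorphic section $\sigma$. After shrinking the
ball, $b\circ\sigma$ maps it into a chart $U_h$. In the flat bases $\iota$ is a constant rational
matrix, and we multiply it by an integer to make it integral. The form $\iota^*Q_h$ is invariant
under $G_Z=\Sp(H_v)$, so it is a multiple of $Q_v$. Hence $\iota$ maps null vectors to null
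vectors.

Apply Proposition \ref{denseProp} to a relatively compact open subset of this ball. With
$D=u_1+\tau u_2$, the flux
\begin{equation}\label{fluxEq}
q=u_1\otimes\iota u_2-u_2\otimes\iota u_1=\frac{1}{\Im\tau}\,\Im(\bar D\otimes\iota D)
\end{equation}
is integral and has norm $O(m^3)$. It is of the form $\Re(\bar C\otimes\iota D)$, where $C$ is a
multiple of $D$. By Lemma \ref{rankLem}, the point $(p',b(\sigma(p')))$ is a vacuum for $q$. Every
point of the ball $B$ is within $O(1/m)$ of such a point $p'$. Since $B$ has real dimension
$2(n-1)$, there are at least $c\,m^{2(n-1)}$ different points $p'$. This proves both claims.

(ii) Let $\Sigma$ be the set of pairs $(q,p_v)$, with $q$ a real flux and $p_v\in U_v\setminus E$,
such that $(p_v,p_h)$ is a vacuum for $q$ for some $p_h\in U_h$. This set is definable, because
the period maps of the two charts are definable and $E$ is algebraic.

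Suppose that the bound fails for some $\epsilon$. By Theorem \ref{HPThm}, the set $\Sigma$ contains
a continuous definable path $(q(s),p_v(s))$ with $q$ semialgebraic and $p_v$ not constant. By
definable choice there is a definable function $p_h(s)$ such that $(p_v(s),p_h(s))$ is a vacuum for
$q(s)$. On some interval all three functions are real analytic and $p_v$ is not constant. Their
power series, written in holomorphic coordinates, extend them to a complex disc $\Delta$.

The equations \eqref{vacEq} hold on $\Delta$ by the identity theorem, and \eqref{ndEq} holds after
shrinking $\Delta$. A semialgebraic path lies in a complex algebraic curve. So the Zariski closure
of $q(\Delta)$ has dimension at most one. By Proposition \ref{keyProp}, $H_v$ is subordinate to
$H_h$. This is a contradiction. \qed

\noindent{\bf Remarks:} 1) The upper bound covers fluxes of every rank, while rank two suffices for
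the lower bound.\\
2) If $H_v$ has larger rank than $H_h$, it cannot be subordinate to it. So for a mirror pair with
$h^{1,1}\ne h^{2,1}$, the sector with more moduli is always in case (ii), unless it is symmetric.\\
3) Suppose that a finite group acts on a Calabi--Yau threefold $X$ and preserves $\Omega$. Let $X'$
be a crepant resolution of the quotient, and suppose that $H^3(X')$ is the invariant part of
$H^3(X)$. Then the variation of $X'$ is subordinate to that of $X$, with $Z$ a space of invariant
deformations of $X$. When $X'$ is the mirror of $X$, as in \cite{GP}, and its variation is not
symmetric, we are in case (i).

\section{Examples}

\subsection{Quadratic and cubic prepotentials}

The assumption that $H$ is not symmetric cannot be removed from Theorem \ref{stabThm}. For a
quadratic prepotential $F^2$ is constant, and $M^\wedge_{\rm sk}=M_{\rm sk}$. For the $STU$ model
there is a curve $M^\wedge_{\rm sk}$ through every point \cite[Section 3.2]{CLST}.

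The same paper finds flat directions for cubic prepotentials which are not symmetric, such as the
quantum $STU$ model. A cubic prepotential is in general only the large volume approximation to a
Calabi--Yau variation. Theorem \ref{stabThm} shows what becomes of its flat directions when all
worldsheet instantons are included. If the exact variation is not symmetric, they are lifted
everywhere outside $E$.

\subsection{The quintic}

Let $S_h$ be a smooth finite cover of the moduli space of quintic threefolds, and let $H_h$ be their
third cohomology. It has rank $204$, and its monodromy is Zariski dense in the symplectic group
\cite{B}. The Dwork pencil consists of the quintics
\[
X_\psi:\quad x_1^5+\dots+x_5^5-5\psi\,x_1x_2x_3x_4x_5=0,\qquad
\psi\in S_v=\{\psi\in\bC\mid\psi\ne0,\ \psi^5\ne1\}.
\]
The group $(\bZ/5)^3$ acts on $X_\psi$ by diagonal matrices. The invariant part $H_v$ of
$H^3(X_\psi)$ is the third cohomology of the mirror quintic \cite{GP,CDGP}. It is a Calabi--Yau
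variation of rank four with Zariski dense monodromy \cite{BH}.

\begin{Th}\label{quinticThm}
For a dense set of $\psi\in S_v$ there is an integral flux of rank two for which $(\psi,X_\psi)$ is
an isolated vacuum in $S_v\times S_h$. The corresponding K\"ahler quotient is $\bC H^{101}$.

On the other hand, let $E_h\subsetneq S_h$ be the algebraic set of Lemma \ref{ELem}. In any pair of
charts, and for every $\epsilon>0$, only $O(T^\epsilon)$ points of $S_h\setminus E_h$ occur in vacua
with integral flux of norm at most $T$.
\end{Th}

\pf The last statement is Theorem \ref{mainThm}(ii) with the sectors exchanged, since $204>4$.

The inclusion $\iota:H_v\subset H^3(X_\psi)$ makes $H_v$ subordinate to $H_h$. So the fluxes
\eqref{fluxEq} give vacua $(\psi,X_\psi)$ for a dense set of $\psi$. As $S_v$ is a curve, its set $E$
is empty. By Theorem \ref{stabThm}(ii), $\psi$ is constant on the vacua near a given one. For these
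vacua $q^t(\Omega_v)$ is a fixed nonzero multiple of $\iota D$, so $p_h\in M^\wedge_{\rm sk}(\iota D)$.
It remains to show that $\theta_{\iota D}$ is bijective for all but finitely many $\psi$. Then
$X_\psi$ is isolated in $M^\wedge_{\rm sk}(\iota D)$, and the quotient is $\bC H^{101}$.

Let $R$ be the Jacobian ring of $X_\psi$. By Griffiths' description of the cohomology of a
hypersurface \cite[Chapter 6]{Vo}, the spaces $TS_h$ and $H^{2,1}$ are identified with $R_5$, and
$H^{1,2}$ with $R_{10}$. Up to a nonzero factor, the derivative of the period map is multiplication in
$R$. The $(2,1)$-component of $\iota D$ is nonzero and invariant, so it is a multiple of
$x_1\cdots x_5$. Thus $\theta_{\iota D}$ is a nonzero multiple of
\[
x_1\cdots x_5:\ R_5\longrightarrow R_{10}.
\]

The relations of $R$ are $x_i^4=\psi\prod_{j\ne i}x_j$. For small $\psi$, as for $\psi=0$, the monomials
with all exponents at most three form a basis of $R_5$ and of $R_{10}$. Writing monomials as vectors of
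exponents, the multiplication acts as follows, together with all permutations of the variables:
\[
\begin{array}{c|c|l}
\text{monomial}&\text{number}&\text{image}\\\hline
(1,1,1,1,1)&1&(2,2,2,2,2)\\
(2,1,1,1,0)&20&(3,2,2,2,1)\\
(2,2,1,0,0)&30&(3,3,2,1,1)\\
(3,1,1,0,0)&30&(4,2,2,1,1)=\psi\,(0,3,3,2,2)\\
(3,2,0,0,0)&20&(4,3,1,1,1)=\psi\,(0,4,2,2,2)=\psi^2\,(1,0,3,3,3).
\end{array}
\]
For small $\psi\ne0$, the $101$ images are nonzero multiples of distinct basis monomials. So the map is
bijective for these $\psi$. Its determinant is algebraic in $\psi$, and hence it has only finitely many
zeros. \qed

The two halves of the theorem show that the set $E$ cannot be omitted from Theorem \ref{mainThm}(ii).
The Dwork pencil lies in $E_h$, and by the proof of Theorem \ref{mainThm}(i) it carries at least
$c\,T^{2/3}$ vacua.

\section{Flux quantisation and spontaneous partial supersymmetry breaking}\label{physSec}

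We end with the physical meaning of the results. Consider the type IIA string on a Calabi--Yau
threefold $X$. The hypermultiplet manifold at tree level is the c-map image of the complex structure
moduli space $S_h$ of $X$. The vector multiplet manifold, with all worldsheet instantons included, is the
complex structure moduli space $S_v$ of the mirror. The $H$-flux and the geometric and non-geometric
fluxes form the matrix $q$, which specifies how the Heisenberg isometries of the c-map are gauged. The
isotropy condition in Definition \ref{vacDef} expresses that the charges are mutually local and that the
gauged isometries commute. Flux quantisation means that $q$ is integral.

The $\cN=1$ Minkowski vacua of \cite{LST1} are those with $q=\Re(\bar C\otimes D)$, as in Lemma
\ref{rankLem}. Ramond--Ramond fluxes only shift the axions, and we have set them to zero. The opposite
convention for the relative orientation of the two sectors replaces one Calabi--Yau variation by its
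complex conjugate. Our theorems apply to either choice, and for the Dwork pencil, which is defined over
$\bR$, the two choices are isomorphic. All statements refer to this four-dimensional supergravity. We do
not construct ten-dimensional backgrounds with the required non-geometric fluxes.

Theorem \ref{stabThm} confirms the expectation of \cite{CLST} on moduli stabilisation for every
non-symmetric Calabi--Yau moduli space. Outside $E$, partial supersymmetry breaking fixes all the geometric
moduli of such a sector. For fluxes of rank two, the only hypermultiplet scalars which then remain are the
dilaton and the axions spanning $\bC H^{n-1}$.

With real charges, every point of $S_v\times S_h$ is a vacuum for some gauging, by Lemma \ref{rankLem}.
Theorem \ref{mainThm} shows that quantisation changes this picture. Outside $E$, the number of vacua grows
like a power of the flux only if the Hodge structure of one sector occurs inside the other, as for a mirror
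obtained by the Greene--Plesser quotient. In that case the vacua are dense in the smaller moduli space. For
the quintic they include infinitely many in which all $102$ geometric moduli are fixed.

\end{document}
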